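\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\slshape}
 \newtheorem{thm}{Theorem.}[section]
 \newtheorem{lemma}[thm]{Lemma.}}
{\theorembodyfont{\rmfamily}
 \newtheorem{remark}[thm]{Remark.}}
\numberwithin{equation}{section}
\newcommand{\pf}[1][Proof.]{\par\noindent{\it #1}\ }
\newcommand{\eop}{\nobreak\qquad$\scriptstyle\blacksquare$\par\medskip}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}\def\PP{{\mathbb P}}
\def\CA{{\mathcal A}}\def\CE{{\mathcal E}}\def\CK{{\mathcal K}}
\def\CM{{\mathcal M}}\def\CN{{\mathcal N}}\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}\def\CX{{\mathcal X}}
\def\MD{\CM^\Delta}\def\MT{\tilde\CM}
\def\fg{{\mathfrak g}}\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}
\def\dd{\,{\rm d}}\def\e{{\rm e}}\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}
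\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Brown measures of sets of unbounded,\\ non-commuting operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Schultz proved that a finite set of bounded, commuting operators in
a type II$_1$ factor has a joint Brown measure, a polynomial spectral mapping
theorem and joint spectral subspaces. We determine exactly which sets of
log-integrable operators $T_1,\ldots,T_n$ affiliated with a tracial von
Neumann algebra have these three properties. The condition is that
\[
|\ad_a^k(T_j)|^{1/k}\to0\quad\text{in measure}
\]
for all $j$ and all $a$ in the algebra generated by the set. We also give a
necessary and sufficient condition for Schultz's determinant identity to hold
with matrix coefficients. Both conditions are satisfied by unbounded commuting
operators. If the set generates a finite-dimensional Lie algebra, then the
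spectral mapping theorem holds if and only if this Lie algebra is solvable,
and all three properties hold if and only if it is nilpotent.
\end{abstract}

\section{Introduction.}

Let $\CM$ be a von Neumann algebra with a faithful, normal, tracial state
$\tau$. Brown \cite{Bro} attached to each $x\in\CM$ a probability measure
$\mu_x$ on $\C$ with logarithmic potential $\tau(\log|x-\lambda|)$, and
Haagerup and Schultz \cite{HS2} found invariant subspaces which split $\mu_x$
along any Borel set. Schultz \cite{S} carried both results over to a tuple
$T=(T_1,\ldots,T_n)$ of \emph{bounded, commuting} operators in a II$_1$
factor. She constructed a probability measure $\mu$ on $\C^n$ with the
following properties.
\begin{itemize}
\item[(Lin)] $\int\log^+|z|\dd\mu(z)<\infty$, and for all
$\alpha_1,\ldots,\alpha_n\in\C$,
\[
\tau\Big(\log\Big|\sum_i\alpha_iT_i-1\Big|\Big)
=\int_{\C^n}\log\Big|\sum_i\alpha_iz_i-1\Big|\dd\mu(z).
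\]
\item[(Pol)] $\mu_{q(T)}=q_*\mu$ for every polynomial $q$.
\item[(Sub)] For every Borel set $B\subseteq\C^n$ there is a projection
$P(B)\in\CM$ of trace $\mu(B)$, invariant under all $T_i$, such that the
restriction of $T$ to $P(B)$, if $P(B)\ne0$, satisfies (Lin) with a measure
concentrated on $B$.
\end{itemize}
Charlesworth, Dykema, Sukochev and Zanin \cite{CDSZ} later treated infinite
families and the holomorphic functional calculus, still for bounded, commuting
operators. For a single operator, the Brown measure is defined on the algebra
$\MD$ of affiliated operators $x$ with $\tau(\log^+|x|)<\infty$
(cf.\ \cite{HS1}), and Dykema, Sukochev and Zanin \cite{DSZ} constructed
spectral subspaces for such $x$ in a larger von Neumann algebra.

The three properties make sense for any tuple in $\MD$, if $q$ is read as a
polynomial in non-commuting variables. One cannot go beyond $\MD$, because the
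left-hand side of (Lin) is then $+\infty$ or undefined for some $\alpha$. Our
purpose is to find all tuples in $\MD$ for which Schultz's theorem is true.
Let $\CA$ be the unital algebra generated by $T_1,\ldots,T_n$, write
$\ad_a(b)=[a,b]=ab-ba$, and put
\begin{equation}\label{rho}
\rho(a,b)=\inf\{r>0\mid r^{-k}\ad_a^k(b)\to0\text{ in measure}\}\in[0,\infty].
\end{equation}
Thus $\rho(a,b)=0$ means that $|\ad_a^k(b)|^{1/k}\to0$ in measure. Our main
result (cf.\ Theorem~\ref{main}) is that
\begin{align*}
\text{(Lin) and (Sub)}&\iff
 \rho(a,T_j)=0\text{ for all $j$ and all }a\in{\rm span}\{T_1,\ldots,T_n\},\\
\text{(Lin), (Pol) and (Sub)}&\iff
 \rho(a,T_j)=0\text{ for all $j$ and all }a\in\CA.
\end{align*}

Upper triangular matrices show that the measure may exist without the
subspaces. We characterize its existence in the following strong form, which
implies (Lin) and (Pol).
\begin{itemize}
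\item[(Mat)] $\int\log^+|z|\dd\mu(z)<\infty$, and for all $k$ and all
$\alpha_1,\ldots,\alpha_n\in M_k(\C)$,
\[
(\Tr\otimes\tau)\Big(\log\Big|\sum_i\alpha_i\otimes T_i-1\Big|\Big)
=\int_{\C^n}\log\Big|\det\Big(\sum_iz_i\alpha_i-1\Big)\Big|\dd\mu(z).
\]
\end{itemize}
Let $\CR$ be the smallest subalgebra of $\MD$ which contains $\CA$ and is
closed under those inverses which exist in $\MD$. Then
(cf.\ Theorem~\ref{mccoy})
\[
\text{(Mat)}\iff\mu_{a[T_i,T_j]}=\delta_0
\text{ for all $i,j$ and all }a\in\CR.
\]
This is an analogue of McCoy's theorem on matrices \cite{Mc}. It becomes false
if $\CR$ is replaced by $\CA$, even for bounded operators. In particular, all
four properties hold for commuting operators in $\MD$. We give no criterion
for (Lin) alone, which for matrices is the property~L of \cite{MT}, and we do
not decide whether (Pol) implies (Mat).

Section~2 collects facts about $\MD$. In section~3 we construct the spectral
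subspaces of one operator in $\MD$ inside $\CM$ itself, without using
\cite{HS2} or \cite{DSZ}. Following \cite{S}, we assemble them into an
idempotent valued measure. In section~4 we compute $\rho$ in terms of this
measure. The two characterizations are proved in sections~5 and~6, and
section~7 applies them to Lie algebras.

\section{Determinants and intertwiners in $\MD$.}

Let $\MT$ be the $*$-algebra of closed, densely defined operators affiliated
with $\CM$, equipped with the measure topology. For $x\in\MT$ let $\rk x$ be
the trace of its support projection, or equivalently of its range projection.
A projection $P\in\CM$ is \emph{$x$-invariant} if $xP=PxP$. Meets and joins of
$x$-invariant projections are $x$-invariant. From \cite{FK} we use that the
singular numbers satisfy $s_t(x+y)\le s_{t/2}(x)+s_{t/2}(y)$, and that
$x_k\to x$ in measure implies $s_t(x_k)\to s_t(x)$ for almost every $t$.

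For $x\in\MD$ put
\[
L(x)=\tau(\log|x|),\qquad h(x)=\int_\C\log^+|w|\dd\mu_x(w),\qquad
\ell(x)=\tfrac12L(1+x^*x).
\]
The following facts are contained in \cite[section~2]{HS1}, or follow from it
as indicated.
\begin{itemize}
\item[(F1)] $\MD$ is a $*$-algebra, $L(xy)=L(x)+L(y)$, $L(x^*)=L(x)$, and $L$
is increasing on positive operators. An element $x$ is invertible in $\MD$ if
and only if $L(x)>-\infty$. We then call $x$ a \emph{unit}.
\item[(F2)] $h(x)<\infty$, and $L(x-\lambda)=\int\log|w-\lambda|\dd\mu_x(w)$
for all $\lambda$. The mean of $L(x-\zeta)$ over $|\zeta|=1$ is $h(x)$. Hence
$x-\lambda$ is a unit for almost every $\lambda$ in the plane, and for almost
every $\lambda$ on the unit circle. A finite measure which integrates
$\log^+|w|$ is determined by the values of its potential almost everywhere.
Factoring $p-\lambda q$ therefore gives $\mu_{f(x)}=f_*\mu_x$ for each
rational function $f=p/q$ such that $q(x)$ is a unit.
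\item[(F3)] $L$, and hence $h$, is plurisubharmonic on each finite-dimensional
subspace of $\MD$ containing $1$. Indeed, if $x_1,\ldots,x_m$ is a basis, then
right multiplication by the unit $(1+\sum x_i^*x_i)^{-1/2}$ maps the subspace
into $\CM$. There $L$ is upper semicontinuous, and on each complex line it is
subharmonic or identically $-\infty$ (cf.\ \cite[Lemma~2.8]{HS1}).
\item[(F4)] For a projection $P\in\CM$, let $\mu_x^P$ be $\tau(P)$ times the
Brown measure of $PxP$ relative to $P\CM P$. If $Q\le P$ is $PxP$-invariant,
then $\mu_x^P=\mu_x^Q+\mu_x^{P-Q}$ (cf.\ \cite[Proposition~2.24]{HS1}).
\end{itemize}

By (F2), (Lin) says that $\mu_{\alpha\cdot T}$ is the push-forward of $\mu$
under $z\mapsto\alpha\cdot z=\sum\alpha_iz_i$ for every $\alpha\in\C^n$. As
observed in \cite{S}, this determines the Fourier transform of $\mu$. So $\mu$
is unique, and (Pol) implies (Lin).

For $|\zeta|=1$, the operator $xy-\zeta$ is the product of the row
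$(x,-\zeta)$ and the column $(y,1)^{\rm t}$. Hence it equals
$(1+xx^*)^{1/2}W(1+y^*y)^{1/2}$ for a contraction $W$, and averaging over
$\zeta$ gives
\begin{equation}\label{hl}
h(xy)\le\ell(x)+\ell(y),\qquad x,y\in\MD.
\end{equation}

In the next lemma the intertwiner need not belong to $\MD$.

\begin{lemma}\label{inter}
Let $S,T\in\MD$, let $P,Q\in\CM$ be projections, and let $X\in P\MT Q$ satisfy
$(PSP)X=X(QTQ)$. Let $P_0$ and $Q_0$ be the range and support projections of
$X$. Then $P_0$ is $PSP$-invariant, and $\mu_S^{P_0}=\mu_T^{Q_0}$. This measure
has mass $\rk X$ and is dominated by both $\mu_S^P$ and $\mu_T^Q$.
\end{lemma}

\pf The relation shows that $P_0$ is $PSP$-invariant, that $Q-Q_0$ is
$QTQ$-invariant, and that $(P_0SP_0)X=X(Q_0TQ_0)$. By (F4) and the polar
decomposition of $X$, it suffices to prove that $\mu_S=\mu_T$ when $SX=XT$
with $X$ positive and invertible in $\MT$. Since we may replace $S,T$ by
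$S-\lambda,T-\lambda$, it is enough to show that $L(S)=L(T)$ when both are
units.

For $\eps>0$ put $a_\eps=(1+\eps^2X^2)^{-1/2}$, $b_\eps=\eps Xa_\eps$ and
$T_\eps=a_\eps^{-1}Ta_\eps$. Then
\[
T_\eps^{\pm1}=a_\eps T^{\pm1}a_\eps+b_\eps S^{\pm1}b_\eps,
\]
so $s_t(T_\eps^{\pm1})\le s_{t/2}(T^{\pm1})+s_{t/2}(S^{\pm1})$. Moreover,
$T_\eps^{\pm1}$ tends in measure to $T^{\pm1}$ as $\eps\to0$, and to
$S^{\pm1}$ as $\eps\to\infty$. By dominated convergence,
$L(T_\eps)=\tau(\log^+|T_\eps|)-\tau(\log^+|T_\eps^{-1}|)$ tends to $L(T)$ and
$L(S)$, respectively. But $a_\eps^{-1}a_{\eps'}$ is bounded with bounded
inverse, so $L(T_\eps)$ does not depend on $\eps$.\eop

\section{An idempotent valued measure for an operator in $\MD$.}

We use two facts from \cite[section~2]{S}. The idempotents of $\MT$
correspond, through their ranges and kernels, to the pairs of projections with
meet $0$ and join $1$. If $(e_k)$ is a finite or infinite sequence of
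idempotents with $e_je_k=0$ for $j\ne k$, then $\sum e_k$ converges in measure
to an idempotent of rank $\sum\rk e_k$, whose range is the join of the ranges
and whose kernel is the meet of the kernels.

In this section and the next, $T$ is a single operator. We will prove:

\begin{thm}\label{one}
Let $T\in\MD$. For every Borel set $B\subseteq\C$ there is a unique
$T$-invariant projection $P=P_T(B)\in\CM$ with $\mu_T^P=\mu_T|_B$. Moreover:
\begin{itemize}
\item[(i)] $\mu_T^{Q\wedge P_T(B)}=\mu_T^Q|_B$ for every $T$-invariant
projection $Q$.
\item[(ii)] There is an idempotent $e_T(B)\in\MT$ with range $P_T(B)$ and
kernel $P_T(B^c)$. It commutes with every element of $\MT$ which commutes with
$T$. The map $e_T$ is countably additive, and $e_T(A)e_T(B)=e_T(A\cap B)$.
\item[(iii)] If $B$ lies in the closed disc with centre $\lambda$ and radius
$\delta>0$, then there are $H,H',C,C'\in\CM$ and $Y,Y'\in\MT$ such that
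\[
TH=HC,\quad H'T=C'H',\quad e_T(B)=HY=Y'H',\quad
\|C-\lambda\|,\|C'-\lambda\|\le3\delta.
\]
\end{itemize}
\end{thm}

We start with the open unit disc $\D$. The sums $q_k$ below are those of
Rota's similarity theorem \cite{Ro}.

\begin{lemma}\label{disc}
Let $T\in\MD$ be a unit. There are a positive $H\in\CM$, whose support $P$ is
$T$-invariant, and a contraction $C\in P\CM P$, such that
\[
TH=HC\qquad\text{and}\qquad\mu_T|_\D\le\mu_T^P\le\mu_T|_{\overline\D}.
\]
Moreover, $\ell(T^k)/k\to h(T)$ as $k\to\infty$.
\end{lemma}

\pf Put $q_k=\sum_{j=0}^k(T^j)^*T^j$, so that $q_{k+1}=1+T^*q_kT$. The
contractions $q_k^{-1}$ decrease strongly to some $c\in\CM$. Let $H=c^{1/2}$,
with support $P$. From $c\le q_{k+1}^{-1}$ we get $Hq_{k+1}H\le P$. That is,
$Y_k=q_k^{1/2}TH$ satisfies $Y_k^*Y_k\le P-c$. Let $Y$ be a weak cluster point
of $(Y_k)$, and put $C=PY$. Since $TH=q_k^{-1/2}Y_k$ and $q_k^{-1/2}\to H$
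strongly, we have $TH=HC$ and $C^*C\le P-c$. By Lemma~\ref{inter}, $P$ is
$T$-invariant and $\mu_T^P=\mu_C^P$. Hence $\mu_T^P\le\mu_T|_{\overline\D}$,
and $\int\log|w|\dd\mu_T^P\le\frac12L(1-c)$.

Next, $1-q_{k+1}^{-1}=q_{k+1}^{-1}T^*q_kT$, so
\[
L(1-q_{k+1}^{-1})=2L(T)+L(q_k)-L(q_{k+1}).
\]
These numbers are finite, and by monotone convergence they increase to
$L(1-c)$. Taking averages, we see that $L(q_k)/2k$ converges to
$\kappa=L(T)-\frac12L(1-c)$. By \eqref{hl}, for $k\ge1$,
\begin{equation}\label{squeeze}
kh(T)-\ell(1)\le\ell(T^k)\le\tfrac12L(q_k),
\end{equation}
so $\kappa\ge h(T)$. Altogether,
\[
\int_\D\log|w|\dd\mu_T\le\int\log|w|\dd\mu_T^P\le L(T)-\kappa
\le L(T)-h(T)=\int_\D\log|w|\dd\mu_T.
\]
All terms are finite, and they must be equal. The first equality shows that
$\mu_T^P$ and $\mu_T$ agree on $\D$. Also $\kappa=h(T)$, and \eqref{squeeze}
gives the last assertion.\eop

\pf[Proof of Theorem~\ref{one}.] Say that a $T$-invariant projection $P$
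\emph{splits off} $B$ if $\mu_T^P=\mu_T|_B$. Suppose that it does, and let $Q$
be $T$-invariant. The operator $P^\perp Q$ intertwines $P^\perp TP^\perp$ and
$QTQ$, and its support is $Q-Q\wedge P$. By Lemma~\ref{inter},
$\mu_T^{Q-Q\wedge P}\le\mu_T|_{B^c}$. Since $\mu_T^{Q\wedge P}\le\mu_T|_B$,
the identity in (i) follows.

Consequently, if $P_1,P_2$ split off $B_1,B_2$, then $P_1\wedge P_2$ splits
off $B_1\cap B_2$. Comparing traces, we get uniqueness, and monotonicity in
$B$. The measure $\mu_T^{P_1\vee P_2}$ dominates $\mu_T|_{B_1\cup B_2}$, and
by Kaplansky's formula it has the same mass. So $P_1\vee P_2$ splits off
$B_1\cup B_2$. Monotone limits are handled by the same comparison of masses.
Thus the sets which can be split off are closed under countable unions and
intersections. By Lemma~\ref{disc}, they include each open disc whose boundary
is $\mu_T$-null and whose centre $\lambda$ makes $T-\lambda$ a unit. Hence
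they include all open sets, and then all Borel sets.

(ii) $P_T(B)$ and $P_T(B^c)$ have meet $0$ and join $1$, so $e_T(B)$ exists.
Let $X\in\MT$ commute with $T$, and put $P=P_T(B)$. Then $P^\perp XP$
intertwines $P^\perp TP^\perp$ and $PTP$, whose Brown measures are mutually
singular. By Lemma~\ref{inter}, it is $0$. So $X$ leaves the range and the
kernel of $e_T(B)$ invariant, and hence commutes with $e_T(B)$. In particular,
the $e_T(B)$ commute with $T$, and therefore with each other. For disjoint $A$
and $B$, a comparison of ranges and kernels now gives $e_T(A)e_T(B)=0$ and
$e_T(A)+e_T(B)=e_T(A\cup B)$. The product formula follows, and countable
additivity holds because $\rk e_T(B)=\mu_T(B)$.

(iii) Choose $\lambda'$ with $|\lambda'-\lambda|<\delta$ such that
$T-\lambda'$ is a unit, and apply Lemma~\ref{disc} to $(T-\lambda')/2\delta$.
We get $TH=HC$ with $\|C-\lambda'\|\le2\delta$. By (i), the support $P$ of $H$
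dominates $P_T(B)$. So we may take $Y=H^{-1}e_T(B)$, with the inverse taken on
$P$. Finally, $P_{T^*}(B^*)=1-P_T(B^c)$ by uniqueness, where
$B^*=\{\overline w\mid w\in B\}$. Hence $e_T(B)^*=e_{T^*}(B^*)$, and
$H',C',Y'$ are obtained by applying the above to $T^*$.\eop

\section{The growth of iterated commutators.}

The aim of this section is a formula for the number \eqref{rho}. Its last
assertion is a counterpart, for convergence in measure, of the commutator
theorem of Colojoar\u a and Foia\c s for decomposable operators \cite{CF}.

\begin{thm}\label{comm}
For $S,T\in\MD$,
\[
\rho(T,S)=\sup\{\dist(A,B)\mid A,B\subseteq\C\text{ Borel},\
e_T(A)Se_T(B)\ne0\},
\]
where $\sup\emptyset=0$. In particular, $\rho(T,S)=0$ if and only if $S$
commutes with every $e_T(B)$, that is, if and only if every $P_T(B)$ is
$S$-invariant.
\end{thm}

We shall truncate operators $Z\in\MD$ by putting $Z^{(t)}=Z\,1_{[0,\e^t]}(|Z|)$.
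Since $\log^+|Z|$ is integrable,
\begin{equation}\label{trunc}
\|Z^{(t)}\|\le\e^t,\qquad\rk(Z-Z^{(t)})=o(1/t)\quad(t\to\infty).
\end{equation}
If $DX=C_1X-XC_2$, then the binomial formula gives
\begin{equation}\label{rank}
\rk(D^kX)\le(k+1)\rk X.
\end{equation}

\begin{lemma}\label{interp}
For every $r\in\,]0,1[$ there is an $\eta>0$ with the following property. Let
$C_1,C_2\in\CM$, and suppose that $DX=C_1X-XC_2$ satisfies
$\|D-{\rm id}\|\le\eta$ as an operator on $\CM$. If $Z\in\MD$ and
$r^{-k}D^kZ\to0$ in measure, then $Z=0$.
\end{lemma}

\pf Choose an integer $l$ with $r^l<1/33$, and then $\eta\in\,]0,1[$ with
$-4l\log(1-\eta)\le1/10$. Define $\log D$ by the power series, so that
$4l\|\log D\|\le1/10$. Suppose that $Z\ne0$. Take a non-zero spectral
projection $p$ of $|Z|$ for a compact subinterval of $]0,\infty[$, and
$a\in p\CM$ with $aZp=p$. For large integers $m$, the entire function
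\[
f(w)=a\,\big[\exp(4lmw\log D)Z^{(m/10)}\big]\,p
\]
has values in $p\CM p$ and satisfies $f(0)=p$ and $\|f(w)\|\le\|a\|\e^{m/5}$
for $|w|\le1$.

Put $w_j=(m+j)/4m$ for $0\le j\le m$. Then
$f(w_j)=a[D^{l(m+j)}Z^{(m/10)}]p$. By the hypothesis, \eqref{trunc} and
\eqref{rank}, for large $m$ we can write, for all $j$,
\[
f(w_j)=E_j+F_j,\qquad E_j,F_j\in p\CM p,\qquad\|E_j\|\le\|a\|r^{lm},\qquad
\rk F_j\le\tau(p)/2.
\]
The Lagrange polynomials $\pi_j$ of the nodes $w_j$ satisfy
\[
\sum_j|\pi_j(w)|\le\sum_j\frac{(3/2)^m(4m)^m}{j!\,(m-j)!}
=\frac{(12m)^m}{m!}\le33^m,\qquad|w|\le1.
\]
Hence $g=f-\sum_j\pi_jE_j$ differs from $f$ by $o(1)$, uniformly on
$\overline\D$, and $g(w_j)=F_j$.

Let $q\le p$ be the kernel projection of $g(w_0)$ in $p\CM p$, so that
$\tau(q)\ge\tau(p)/2$. Replace $g$ by the entire function
\[
g(w)\Big(p-q+\frac{1-w_0w}{w-w_0}\,q\Big).
\]
This changes neither the norm on the unit circle nor the rank at the other
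nodes. Since $w_0\le\frac12$, it increases $L(g(0))$, computed in $p\CM p$, by
at least $\frac12\log2$. Repeat this at each of the remaining nodes. As
$L(x)\le\log\|x\|$, the maximum principle gives, for the original $g$,
\[
L(g(0))+\tfrac{m+1}2\log2\le\log\big(\|a\|\e^{m/5}+o(1)\big).
\]
But $g(0)\to p$ in norm as $m\to\infty$, and $\frac12\log2>\frac15$. This is a
contradiction.\eop

\pf[Proof of Theorem~\ref{comm}.] Write $e=e_T$, and let $d$ be the supremum.
Consider Borel sets $B_1,B_2$ of diameter at most $\delta$, and points
$\lambda_i\in B_i$. By Theorem~\ref{one}~(iii), we have $H_1T=C_1H_1$,
$TH_2=H_2C_2$, $e(B_1)=Y_1H_1$ and $e(B_2)=H_2Y_2$, with $H_i\in\CM$ and
$\|C_i-\lambda_i\|\le3\delta$. Put $Z=H_1SH_2\in\MD$ and $DX=C_1X-XC_2$. Then
$\|D-(\lambda_1-\lambda_2)\|\le6\delta$, and
\begin{equation}\label{model}
D^kZ=H_1\ad_T^k(S)H_2,\qquad e(B_1)\ad_T^k(S)e(B_2)=Y_1(D^kZ)Y_2.
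\end{equation}

To see that $\rho(T,S)\le d$, let $r>d$ and choose $\delta$ with
$d+8\delta<r$. We claim that $r^{-k}e(B_1)\ad_T^k(S)e(B_2)\to0$ in measure. If
$e(B_1)Se(B_2)=0$, then every term is $0$. Otherwise
$|\lambda_1-\lambda_2|\le d+2\delta$, so $\|D\|<r$. For small $\eps>0$,
$r^{-k}D^kZ^{(\eps k)}$ then tends to $0$ in norm, while
$\rk D^k(Z-Z^{(\eps k)})\to0$ by \eqref{trunc} and \eqref{rank}. The claim
follows from \eqref{model}. Summing over a finite partition of a bounded Borel
set $K$, we get $r^{-k}e(K)\ad_T^k(S)e(K)\to0$ in measure. Omitting the
factors $e(K)$ changes each term by an operator of rank at most $2\mu_T(K^c)$,
which is arbitrarily small. Hence $\rho(T,S)\le r$.

Conversely, suppose that $e(A)Se(B)\ne0$ and $d_0=\dist(A,B)>0$. Let $0<r<1$,
take $\eta$ from Lemma~\ref{interp}, and put $\delta=\eta d_0/6$. By countable
additivity, there are $B_1\subseteq A$ and $B_2\subseteq B$ of diameter at
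most $\delta$ with $e(B_1)Se(B_2)\ne0$. Then $Z\ne0$. By Lemma~\ref{interp},
applied to $D/(\lambda_1-\lambda_2)$, the sequence
$(r|\lambda_1-\lambda_2|)^{-k}D^kZ$ does not tend to $0$ in measure. By
\eqref{model}, $\rho(T,S)\ge rd_0$. Thus $\rho(T,S)\ge d$.

Finally, $d=0$ implies $e(A)Se(B)=0$ for disjoint compact sets, and then, by
regularity of $\mu_T$, for disjoint Borel sets. So $S$ commutes with every
$e(B)$. The converse is clear.\eop

\section{Spectral subspaces for a set of operators.}

From now on $T=(T_1,\ldots,T_n)$ is an arbitrary tuple in $\MD$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] $T$ satisfies (Lin) and (Sub) if and only if $\rho(a,T_j)=0$ for
all $j$ and all $a\in{\rm span}\{T_1,\ldots,T_n\}$.
\item[(b)] $T$ satisfies (Lin), (Pol) and (Sub) if and only if $\rho(a,T_j)=0$
for all $j$ and all $a\in\CA$.
\item[(c)] If $T$ satisfies (Pol), then it satisfies (Sub) if and only if
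$\rho(T_i,T_j)=0$ for all $i,j$.
\end{itemize}
When (Lin) and (Sub) hold, the restriction of $T$ to any non-zero invariant
projection $Q$ satisfies (Lin), and its measure is concentrated on $B$ if and
only if $Q\le P(B)$. Moreover, $P(B)$ is invariant under every element of
$\MT$ which commutes with $T_1,\ldots,T_n$.
\end{thm}

We first construct the candidates for $\mu$ and $P(B)$. Let $T'$ and $T''$ be
the commutant and the bicommutant of $\{T_1,\ldots,T_n\}$ in $\MT$. The
algebra $T'\cap T''$ is commutative and closed in measure. Its idempotents
therefore form a Boolean $\sigma$-algebra $\CE$, on which $\rk$ is a strictly
positive probability measure. We identify $(\CE,\rk)$ with the measure algebra
of a probability space $(\Omega,\PP)$. Each $\sigma$-homomorphism from the
Borel sets of $\C$ to $\CE$ is then induced by a measurable function on
$\Omega$ (cf.\ \cite[\S321 and \S364]{Fr}).

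Let $\CS$ be the set of $a\in\CA$ with $\rho(a,T_j)=0$ for all $j$. For
$a\in\CS$, Theorems~\ref{one} and~\ref{comm} show that $e_a(B)\in\CE$. So
there is a function $\hat a\in L^0(\Omega)$ with $e_a(B)=\{\hat a\in B\}$ for
all $B$. Clearly $\widehat{sa+t}=s\hat a+t$ for $s,t\in\C$. The range
projection $P_e$ of any $e\in\CE$ is invariant under $\CA$, and by
Theorem~\ref{one}~(i), $\mu_a^{P_e}(B)=\tau(P_e\wedge P_a(B))=\rk(e\,e_a(B))$.
That is,
\begin{equation}\label{local}
\mu_a^{P_e}=\hat a_*(\PP|_e),\qquad a\in\CS,\ e\in\CE.
\end{equation}
If $T_1,\ldots,T_n\in\CS$, we let $\nu$ be the distribution of
$\hat T=(\hat T_1,\ldots,\hat T_n)$, we put $e_T(B)=\{\hat T\in B\}\in\CE$ for
Borel sets $B\subseteq\C^n$, and we let $P_T(B)$ be the range projection of
$e_T(B)$. Then $\tau(P_T(B))=\nu(B)$.

For bounded $a$ one has $\int_e\hat a\dd\PP=\tau(aP_e)$, which is linear in
$a$. The trace is not defined on $\MD$, and we use (F3) in its place.

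\begin{lemma}\label{linear}
The map $a\mapsto\hat a$ is linear on every linear subspace $V\subseteq\CS$.
\end{lemma}

\pf We may assume that $V$ is finite-dimensional and contains $1$. Fix a
Hermitian norm $|\cdot|_V$, and normalize Lebesgue measure on $V$ so that the
unit ball has measure $1$. By \eqref{local} and (F3), the functions
$a\mapsto\int_e\log|\hat a|\dd\PP$ and $h_e(a)=\int_e\log^+|\hat a|\dd\PP$ are
plurisubharmonic on $V$ for each $e\in\CE$. Since $h_e\ge0$, it follows that
\[
h_e(a)\le\sigma(e):=\int_{|b|_V\le2}h_e(b)\dd b,\qquad|a|_V\le1.
\]
By monotone convergence, $\sigma$ is a finite measure on $\CE$. Let $G$ be its
density with respect to $\PP$. As $e$ was arbitrary, $\log^+|\hat a|\le G$
almost everywhere when $|a|_V\le1$. Hence $|\hat a|\le\e^G|a|_V$ almost
everywhere, for each $a\in V$.

Now fix a set $e$ on which $G$ is bounded. Then
\[
\varphi(a):={\rm Re}\int_e\hat a\dd\PP
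=\lim_{t\searrow0}\frac1t\int_e\log|1+t\hat a|\dd\PP,
\]
locally uniformly on $V$. So $\varphi$ is plurisubharmonic, and so is
$-\varphi$, because $-\varphi(a)=\varphi(-a)$. Thus $\varphi$ is pluriharmonic,
and in particular smooth. Being homogeneous of degree one, it is real linear.
Hence $\int_e\hat a\dd\PP=\varphi(a)-{\rm i}\varphi({\rm i}a)$ is additive in
$a$. Since this holds for all such $e$, the map $a\mapsto\hat a$ is
additive.\eop

\begin{lemma}\label{mult}
Let $a\mapsto\hat a$ be a unital linear map from a unital subalgebra of $\MD$
to the measurable functions on a probability space, modulo null sets. If
$|\widehat{ab}|=|\hat a||\hat b|$ whenever $a$ and $b$ are units of $\MD$,
then the map is multiplicative.
\end{lemma}

\pf Given $a$ and $b$, put $\theta=\widehat{ab}-\hat a\hat b$. Applying the
hypothesis to $a-s$ and $b-t$, we get
$|(\hat a-s)(\hat b-t)+\theta|=|(\hat a-s)(\hat b-t)|$ almost everywhere, for
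all $(s,t)$ in a countable dense subset of $\C^2$. At almost every point
$\omega$ this then holds for all $(s,t)$, and $s=\hat a(\omega)$ gives
$\theta(\omega)=0$.\eop

\begin{lemma}\label{density}
Suppose that $T$ satisfies (Pol), and let $Q$ be invariant under all $T_i$.
There is a unique $f_Q\in L^\infty(\mu)$ such that $0\le f_Q\le1$ and
$\mu_{q(T)}^Q=q_*(f_Q\mu)$ for every polynomial $q$. If $Q'\ge Q$ is also
invariant, then $f_{Q'}\ge f_Q$.
\end{lemma}

\pf The function $L^Q(x)=\int\log|w|\dd\mu_x^Q$ is additive on products of
operators which leave $Q$ invariant. Let $a=q_1(T)$ and $b=q_2(T)$ be units.
By (F4), $QbQ$ is a unit relative to $Q\CM Q$, so $x=b^{-1}a$ leaves $Q$
invariant. By (Pol),
$L(x-\lambda)=L(a-\lambda b)-L(b)=\int\log|q_1/q_2-\lambda|\dd\mu$. Therefore
\begin{equation}\label{dom}
L^Q(a)-L^Q(b)=L^Q(x)\le h(x)=\int\log^+|q_1/q_2|\dd\mu.
\end{equation}
The functions $g=\log|q_1/q_2|$ obtained in this way form an additive subgroup
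of the real space $L^1(\mu)$. By \eqref{dom}, applied to $(a,b)$ and $(b,a)$,
$g=0$ implies $L^Q(a)=L^Q(b)$. So $\Lambda(g)=L^Q(a)-L^Q(b)$ is well defined
and additive, and $\Lambda(g)\le\int g^+\dd\mu$. Extend $\Lambda$ to the
rational span, then to its closure, and then by the Hahn--Banach theorem to
$L^1(\mu)$, keeping this inequality. The extension is integration against a
function $f_Q$ with $0\le f_Q\le1$. Thus
$L^Q(q(T)-\lambda)=\int\log|q-\lambda|f_Q\dd\mu$ for almost every $\lambda$,
and (F2) gives the formula. Uniqueness follows from uniqueness in (Lin).
Monotonicity follows by applying the result to the restriction of $T$ to
$Q'$.\eop

\pf[Proof of Theorem~\ref{main}.] \emph{Sufficiency in (a) and (b).} If $\CS$
contains the span of the $T_i$, then
$\widehat{\alpha\cdot T}=\alpha\cdot\hat T$ by Lemma~\ref{linear}. Taking
$e=1$ and $e=e_T(B)$ in \eqref{local}, we get (Lin) and (Sub) with $\mu=\nu$
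and $P(B)=P_T(B)$. Suppose that $\CS=\CA$. For units $a,b$ of $\MD$ which lie
in $\CA$, \eqref{local} and (F1), applied in $P_e\CM P_e$, give
\[
\int_e\log|\widehat{ab}|\dd\PP=\int_e(\log|\hat a|+\log|\hat b|)\dd\PP,
\qquad e\in\CE,
\]
with integrable integrands. By Lemmas~\ref{linear} and~\ref{mult},
$\widehat{q(T)}=q(\hat T)$ for all $q$, and (Pol) follows.

\emph{Necessity.} Assume (Lin) and (Sub). Let $q$ be linear, put $a=q(T)$, and
let $B=q^{-1}(A)$ for a Borel set $A\subseteq\C$. The measure
$\mu_a^{P(B)}\le\mu_a$ is concentrated on $A$ and has mass $\mu(B)=\mu_a(A)$.
Hence $P_a(A)=P(B)$, which is $T_j$-invariant. By Theorem~\ref{comm},
$\rho(a,T_j)=0$. This proves necessity in (a) and (c). If (Pol) also holds,
then $f_{P(B)}\mu$ is concentrated on $B$, by (Sub) and uniqueness in (Lin).
So the same argument applies to every polynomial $q$.

\emph{Sufficiency in (c).} Write $f_B$ for $f_{P_T(B)}$, so that
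$\int f_B\dd\mu=\nu(B)$. If $B=B_1\times\cdots\times B_n$, then
$P_T(B)\le P_{T_i}(B_i)$, so the $i$'th marginal of $f_B\mu$ is concentrated
on $B_i$. Hence $f_B\le1_B$ and $\nu(B)\le\mu(B)$. The complement of a
rectangle is a finite disjoint union of rectangles, so $\nu=\mu$, and
$f_B=1_B$ for rectangles. Since $f_B$ increases with $B$ and has integral
$\mu(B)$, the sets with $f_B=1_B$ are closed under countable unions and
intersections. Thus $f_B=1_B$ for all Borel sets, and (Sub) follows.

\emph{The last assertions.} Assume (Lin) and (Sub), so that the condition in
(a) holds, and let $Q\ne0$ be invariant. By Theorem~\ref{one}~(i), $Q$ is the
join of $Q\wedge P_{T_i}(A)$ and $Q\wedge P_{T_i}(A^c)$, so it is
$e_{T_i}(A)$-invariant. The elements of $\CE$ which leave $Q$ invariant form a
$\sigma$-subalgebra, which therefore contains every $e_T(B)$. So $e_T(B)Q$ is
an idempotent with range $Q\wedge P_T(B)$, and $\nu_Q(B)=\tau(Q\wedge P_T(B))$
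defines a measure. By Theorem~\ref{one}~(i), its push-forward under
$z\mapsto\alpha\cdot z$ is $\mu_{\alpha\cdot T}^Q$. Thus the restriction of
$T$ to $Q$ satisfies (Lin) with the measure $\nu_Q/\tau(Q)$, which is
concentrated on $B$ if and only if $Q\le P_T(B)$. In particular, any
projections $P(B)$ as in (Sub) equal $P_T(B)$. These are invariant under $T'$
because $e_T(B)\in T''$.\eop

\section{The Brown measure without spectral subspaces.}

This section is devoted to the proof of:

\begin{thm}\label{mccoy}
The following are equivalent, and they imply (Pol).
\begin{itemize}
\item[(i)] $T$ satisfies (Mat).
\item[(ii)] $\mu_{a[T_i,T_j]}=\delta_0$ for all $i,j$ and all $a\in\CR$.
\item[(iii)] There are a probability space $(\Omega,\PP)$ and a unital
homomorphism $a\mapsto\hat a$ from $\CR$ to $L^0(\Omega)$, such that $\hat a$
has distribution $\mu_a$ for every $a\in\CR$.
\end{itemize}
\end{thm}

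For any tuple $T$, define
\[
\CN=\{y\in\CR\mid\mu_{x+y}=\mu_x\text{ for all }x\in\CR\}.
\]
This is an additive group. If $y\in\CN$ and $u\in\CR$ is a unit, then
\[
L(x+uy-\lambda)=L(u)+L(u^{-1}(x-\lambda)+y)=L(x-\lambda),
\]
so $uy\in\CN$, and similarly $yu\in\CN$. Every element of $\CR$ is a sum of
two units, so $\CN$ is an ideal. Moreover, for $y\in\CR$,
\begin{equation}\label{radical}
y\in\CN\iff\mu_{uy}=\delta_0\text{ for every unit }u\in\CR.
\end{equation}
Indeed, $\Rightarrow$ is now clear, and $\Leftarrow$ holds because
$L(x+y-\lambda)=L(x-\lambda)+L(1+(x-\lambda)^{-1}y)$ for almost every
$\lambda$. The Brown measure, $L$ and $h$ pass to the quotient $\CK=\CR/\CN$,
and $a\in\CK$ is invertible if and only if $L(a)>-\infty$.

We will use that $h(a^k)=kh(a)$, that $h(a+\zeta)\le h(a)+\log2$ for
$|\zeta|=1$, and that $L(a)=h(a)-h(a^{-1})$ for invertible $a$. By (F2), for
each $b\in\CK$ there is a set of positive measure on the unit circle whose
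points $\zeta$ satisfy
\begin{equation}\label{zeta}
h(b)\le L(b-\zeta)\le h(b-\zeta)\le h(b)+\log2,\quad\text{and hence}\quad
h((b-\zeta)^{-1})\le\log2.
\end{equation}

\begin{lemma}\label{height}
Let $a,b\in\CK$ commute. Then $h(a+b)\le h(a)+h(b)+3$. If $a$ and $b$ are
invertible, then also $h(ab)\le h(a)+h(b)$.
\end{lemma}

\pf If $a,b$ are invertible, lift them to units $x,y\in\CR$. By \eqref{hl},
$kh(ab)=h(a^kb^k)\le\ell(x^k)+\ell(y^k)$, and the second inequality follows
from Lemma~\ref{disc}.

For the first we may assume that $a+b$ is invertible, since
$\lambda\mapsto h(c+\lambda)$ is continuous for every $c$. Choose $\zeta$ as
in \eqref{zeta} with $a+\zeta$ invertible. Then
$a+b=(b-\zeta)\big(1+(b-\zeta)^{-1}(a+\zeta)\big)$, so
\[
h(a+b)\le h(b-\zeta)+\log2+h((b-\zeta)^{-1})+h(a+\zeta)\le h(a)+h(b)+4\log2,
\]
and $4\log2<3$.\eop

Thus $h$ behaves like the Weil height of algebraic numbers. The next lemma is
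modelled on the theorem of Allcock and Vaaler \cite{AV}, who completed the
multiplicative group under the Weil height, and on the passage from heights to
measures for globally valued fields \cite{BDHS}.

\begin{lemma}\label{lattice}
If $\CK$ is commutative, then there are a probability space $(\Omega,\PP)$ and
a group homomorphism $a\mapsto[a]$ from the invertible group $\CK^\times$ to
the real space $L^1(\Omega)$, such that the distribution of $[a]$ is that of
$\log|w|$ under $\mu_a$.
\end{lemma}

\pf Write $\CK^\times$ additively, with $[a]$ standing for $a$. By
Lemma~\ref{height}, $h([a]/k)=h(a)/k$ defines a subadditive, positively
homogeneous function on $\Q\otimes_\Z\CK^\times$. Let $\CX$ be the real Banach
space obtained by separation and completion in the seminorm
$\|g\|=h(g)+h(-g)$. Then $h$ extends continuously to $\CX$, the function
$L(g)=h(g)-h(-g)$ is linear, and we can order $\CX$ by declaring $g\le f$ when
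$h(g-f)=0$. We claim that for each $g\in\CX$ there is a $g^+\in\CX$ with
\begin{equation}\label{sup}
g^+\ge0,\qquad g^+\ge g,\qquad h(g^+-f)\le h(g-f)+h(-f)\quad(f\in\CX).
\end{equation}

First let $g=[a]$. Choose $\zeta_k$ as in \eqref{zeta} for $b=a^k$, and put
$g_k=[a^k-\zeta_k]/k$. Since
$a^k(a^k-\zeta_k)^{-1}=1+\zeta_k(a^k-\zeta_k)^{-1}$, we have
\[
h(-g_k)\le1/k,\qquad h(g-g_k)\le2/k,\qquad0\le L(g_k)-h(g)\le1/k.
\]
For $f=[c]/k$, Lemma~\ref{height} gives
\begin{equation}\label{approx}
h(g_k-f)=\tfrac1kh(a^kc^{-1}-\zeta_kc^{-1})\le h(g-f)+h(-f)+3/k.
\end{equation}
If $l$ divides $k$, we may take $f=g_l$. Then $h(g_k-g_l)\le6/l$, and
$\|g_k-g_l\|=2h(g_k-g_l)-L(g_k-g_l)\le13/l$. So $(g_{m!})$ converges to some
$g^+$. Each $f\in\Q\otimes_\Z\CK^\times$ has the form $[c]/m!$ for all large
$m$, so \eqref{sup} follows from these estimates by continuity. Dividing by
$k$, we get the claim for $g=[a]/k$. For two such elements $g,f$, \eqref{sup}
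gives $h(g^+-f^+)\le h(g-f^+)\le h(g-f)$. So $g\mapsto g^+$ is a contraction
on a dense subset of $\CX$, and the claim follows in general.

By \eqref{sup}, $g^+$ is the supremum of $g$ and $0$, so $\CX$ is a vector
lattice. Taking $f=0$ and using $g\le g^+$, we get $h(g)=h(g^+)=L(g^+)$. Hence
$\|g\|=L(|g|)$, with $L$ a positive functional. Thus $\CX$ is a Banach lattice
whose norm is additive on the positive cone. By Kakutani's theorem \cite{Ka},
such a lattice is isometrically order isomorphic to some $L^1(\Omega,\PP)$.
Under this isomorphism $h(g)=\int g^+\dd\PP$.

The element $u=[\e\cdot1]$ is positive and has norm $1$, and for $t\in\Q$,
\begin{equation}\label{law}
\int_\Omega([a]-tu)^+\dd\PP=h([a]-tu)=\int_\C(\log|w|-t)^+\dd\mu_a(w).
\end{equation}
Letting $t\to\infty$ for $a$ and for $a^{-1}$, we see that $[a]$ vanishes
where $u$ does. Replacing $\PP$ by $u\PP$ and $[a]$ by $[a]/u$, we may assume
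that $u=1$ and that $\PP$ is a probability measure. Then \eqref{law}
determines the distribution of $[a]$.\eop

\pf[Proof of Theorem~\ref{mccoy}.] (ii)$\Rightarrow$(iii). By \eqref{radical},
the images of the $T_i$ in $\CK$ commute. Commutants are closed under
inverses, so $\CK$ is commutative, and Lemma~\ref{lattice} applies.

Fix $a\in\CK$, and call $\lambda$ admissible if $a-\lambda$ is invertible. For
admissible $\lambda_1,\ldots,\lambda_m$ and integers $k_j$, the function
$\sum k_j[a-\lambda_j]=[\prod(a-\lambda_j)^{k_j}]$ is distributed as
$\sum k_j\log|w-\lambda_j|$ under $\mu_a$, by (F2). By scaling and continuity,
the same holds for real $k_j$. Hence the vectors $([a-\lambda_j])_j$ and
$(\log|w-\lambda_j|)_j$ have the same distribution. A point of $\C$ is a Borel
function of its distances to three non-collinear admissible points
$\lambda_1,\lambda_2,\lambda_3$. Applying this function to
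$(\exp[a-\lambda_j])_{j=1}^3$, we obtain $\hat a\in L^0(\Omega)$ with
distribution $\mu_a$ such that
\[
[a-\lambda]=\log|\hat a-\lambda|\qquad\text{for every admissible }\lambda.
\]
These identities determine $\hat a$. It follows that
$\widehat{sa+t}=s\hat a+t$, and that $|\widehat{ab}|=|\hat a||\hat b|$ for
invertible $a,b$. If $a+b$ is invertible too, then
\[
|\widehat{a+b}|=|\hat a|\,|1+\widehat{a^{-1}b}|\le|\hat a|+|\hat b|.
\]
For arbitrary $a,b$ we thus have
$|\widehat{a+b}-s-t|\le|\hat a-s|+|\hat b-t|$ almost everywhere, for all
$(s,t)$ in a countable dense subset of $\C^2$. Letting
$(s,t)\to(\hat a(\omega),\hat b(\omega))$, we get
$\widehat{a+b}=\hat a+\hat b$. Now compose with $\CR\to\CK$ and apply
Lemma~\ref{mult}.

(iii)$\Rightarrow$(i) and (Pol). Let $\mu$ be the distribution of
$(\hat T_1,\ldots,\hat T_n)$. Then (Pol) is clear. Write
$L_k(X)=(\Tr\otimes\tau)(\log|X|)$ for $X\in M_k(\MD)$. By (F4), $L_k$ of a
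block triangular matrix is the sum of the values at its diagonal blocks. Let
$X=\sum\alpha_i\otimes T_i$. For almost every $\lambda$, all leading principal
submatrices of $X-\lambda$ are units. The successive pivots $d_1,\ldots,d_k$
of Gaussian elimination are then units in $\CR$, and
$X-\lambda=U\,{\rm diag}(d_1,\ldots,d_k)\,V$ with unitriangular
$U,V\in M_k(\CR)$. Hence
\[
L_k(X-\lambda)=\sum_j\int\log|\hat d_j|\dd\PP
=\int\log\Big|\det\Big(\sum_iz_i\alpha_i-\lambda\Big)\Big|\dd\mu(z).
\]
Both sides are logarithmic potentials in $\lambda$. By (F2), they agree for
every $\lambda$, and in particular for $\lambda=1$.

(i)$\Rightarrow$(ii). We use the standard linearization of polynomials and
rational expressions. First,
\begin{equation}\label{matrix}
L_k(F(T))=\int\log|\det F(z)|\dd\mu(z)
\end{equation}
for every $k\times k$ matrix $F$ of non-commutative polynomials. If $F$ is
affine with invertible constant term, this follows from (Mat) by multiplying
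with a scalar matrix. For any affine $F$, it follows by considering
$F-\lambda$ and using (F2). The general case reduces to the affine one by
repeated use of
\[
\begin{pmatrix}F+uv&0\\0&1\end{pmatrix}
=\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}F&-u\\v&1\end{pmatrix}
\begin{pmatrix}1&0\\-v&1\end{pmatrix}.
\]
Next, every $a\in\CR$ has the form $uF(T)^{-1}v$, with $F(T)$ a unit, $u$ a
scalar row and $v$ a scalar column. Indeed, the scalars and the $T_i$ have this
form, and sums, products and inverses are obtained from the matrices
\[
\begin{pmatrix}F_1&0\\0&F_2\end{pmatrix},\qquad
\begin{pmatrix}F_1&-v_1u_2\\0&F_2\end{pmatrix},\qquad
\begin{pmatrix}F&v\\u&0\end{pmatrix}.
\]
Let $y=[T_i,T_j]$. Taking a Schur complement, and then using \eqref{matrix} and
$[z_i,z_j]=0$, we find that
\[
L_k(F(T))+L(\lambda-ay)
=L_{k+1}\begin{pmatrix}F(T)&vy\\u&\lambda\end{pmatrix}
=L_k(F(T))+\log|\lambda|.
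\]
Hence $\mu_{ay}=\delta_0$.\eop

\section{Lie algebras of operators.}

We conclude with analogues of the theorems of Lie and Engel. A related result
for bounded operators is Turovskii's theorem, according to which a
finite-dimensional solvable Lie algebra generates a Banach algebra which is
commutative modulo its radical (cf.\ \cite{BS}).

\begin{thm}\label{lie}
Suppose that $T_1,\ldots,T_n\in\MD$ generate a finite-dimensional complex Lie
algebra $\fg$.
\begin{itemize}
\item[(a)] Each of (Pol) and (Mat) holds if and only if $\fg$ is solvable.
\item[(b)] (Lin), (Pol) and (Sub) all hold if and only if $\fg$ is nilpotent.
\end{itemize}
In particular, commuting operators in $\MD$ satisfy (Lin), (Pol), (Mat) and
(Sub).
\end{thm}

The first lemma is a variant of the Kleinecke--Shirokov theorem.

\begin{lemma}\label{nilp}
If $\fg$ is nilpotent, then $T$ satisfies (Mat).
\end{lemma}

\pf By Theorem~\ref{mccoy}, it suffices to show that the image of $\fg$ in
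$\CK$ is abelian. If it is not, it contains $x$ and $y$ such that $z=[x,y]$ is
non-zero and central in this image, hence central in $\CK$. Adding scalars, we
make $x$ and $y$ invertible. With $c=yx$ we have $x^jcx^{-j}=c+jz$, so
$\mu_{c+jz}=\mu_c$ for all $j\ge1$. Lemma~\ref{height} gives
$h(jz)\le2h(c)+3$ for all $j$, and this forces $\mu_z=\delta_0$. So $1+jz$ is
invertible and $h(1+jz)=0$. For invertible $u\in\CK$ we now get
\[
h(juz)=h\big((1+jz)u-u\big)\le2h(u)+3,\qquad j\ge1.
\]
Thus $\mu_{uz}=\delta_0$, and $z=0$ by \eqref{radical}. This is a
contradiction.\eop

\begin{lemma}\label{ideal}
If $\fg$ is solvable but not nilpotent, then it has a non-zero abelian ideal
$\fa$ such that $\rk(v^k)\to0$ for every $v\in\fa$.
\end{lemma}

\pf By Engel's theorem, there are ideals on which some $\ad_x$, $x\in\fg$, is
not nilpotent. Let $\fa$ be a minimal one, and fix such an $x$. By Lie's
theorem, $\fa$ contains an ideal $\fb$ of $\fg$ with $\dim\fa/\fb=1$, and
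$\ad_x$ is nilpotent on $\fb$. After scaling $x$, there is therefore a
$y\in\fa\setminus\fb$ with $[x,y]=y$. For $b\in\fb$ and large $k$ we have
$(\ad_x-1)^k[y,b]=[y,\ad_x^kb]=0$. Since $[y,b]\in\fb$, it follows that
$[y,b]=0$. So the centre of $\fa$, which is an ideal of $\fg$, contains $y$.
By minimality, $\fa$ is abelian.

Consequently, $\fa_0=\{v\in\fa\mid\rk(v^k)\to0\}$ is a subspace. If
$v\in\fa_0$ and $u\in\fg$, then $[v,[v,u]]=0$, so
\[
(2k)!\,[v,u]^{2k}=\ad_v^{2k}(u^{2k})\in v^k\MT+\MT v^k.
\]
Hence $\fa_0$ is an ideal of $\fg$. Finally, $xy^k=y^k(x+k)$. By
Lemma~\ref{inter}, $\mu_x$ and $\mu_{x+k}$ dominate a common measure of mass
$\rk(y^k)$. So $\rk(y^k)\le2\mu_x(\{|w|\ge k/2\})\to0$. Thus $y\in\fa_0$, and
$\fa_0=\fa$ by minimality.\eop

\pf[Proof of Theorem~\ref{lie}.] (a) We prove (Mat) for solvable $\fg$ by
induction on $\dim\fg$, for all $(\CM,\tau)$ at once. By Lemma~\ref{nilp}, we
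may assume that $\fg$ is not nilpotent. Take $\fa$ from Lemma~\ref{ideal}. Let
$Q_0=0$, and let $Q_m$ be the meet of the kernel projections of all products of
$m$ elements of $\fa$. The $Q_m$ increase, and they are $\fg$-invariant because
$\fa$ is an ideal. If $v_1,\ldots,v_d$ is a basis of $\fa$, then
$\tau(1-Q_{dm})\le\sum_i\rk(v_i^m)$, so $Q_m\nearrow1$. Compression to
$R_m=Q_{m+1}-Q_m$ is a homomorphism on $\CA$ which annihilates $\fa$. By
induction, the compression of $T$ to each non-zero $R_m$ satisfies (Mat) with
some measure $\mu_m$.

Put $\mu=\sum_m\tau(R_m)\mu_m$. For $X=\sum\alpha_i\otimes T_i$, (F4) and a
comparison of masses give $\mu_X=\sum_m\mu_X^{1\otimes R_m}$. In particular,
the marginals of $\mu$ are the $\mu_{T_i}$, so $\mu$ integrates $\log^+|z|$.
Integrating $\log|w-1|$ against $\mu_X$, we obtain (Mat).

We know that (Mat) implies (Pol). Suppose that (Pol) holds and that $\fg$ is
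not solvable. By Levi's theorem, $\fg$ contains non-zero elements $x,y,y'$ with
$x=[y,y']$ and $[x,y]=2y$. By (Pol), $\mu_x=\delta_0$. But $xy=y(x+2)$, so
Lemma~\ref{inter} gives $y=0$, a contradiction.

(b) If $\fg$ is nilpotent, then $\rho(T_i,T_j)=0$, and the three properties
follow from (a) and Theorem~\ref{main}~(c). Conversely, if they hold, then by
Theorems~\ref{main} and~\ref{comm}, each $e_x(B)$ with $x\in\fg$ commutes with
$\CA$. So $\rho(x,y)=0$ for all $x,y\in\fg$. If $[x,y]=\lambda y$ and $y\ne0$,
then $\rho(x,y)=|\lambda|$. Hence every $\ad_x$ is nilpotent on $\fg$, and
Engel's theorem applies.\eop

The last two remarks show that the sets of test elements $a$ in
Theorem~\ref{main}~(a), (b) and in Theorem~\ref{mccoy} cannot be replaced by
the generators, their span and $\CA$, respectively.

\begin{remark}
The matrix units $T_1=e_{12}$, $T_2=e_{21}$ satisfy $\rho(T_i,T_j)=0$. They do
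not satisfy (Lin), because both are nilpotent and their sum is not. For the
classical pair $T_1=e_{12}+e_{23}$, $T_2=e_{21}-e_{32}$ in $M_3(\C)$, every
linear combination is nilpotent, so (Lin) and (Sub) hold with $\mu=\delta_0$.
But $T_1T_2=e_{11}-e_{22}$, so (Pol) fails.
\end{remark}

\begin{remark}
Let $\CM=L^\infty(\{1,2\}^\Z)\rtimes\Z$ be the crossed product of the fair
Bernoulli shift, with implementing unitary $U$. Put $T_i=Up_i$, where $p_i$ is
the indicator of $\{\omega_0=i\}$. A word of length $l$ in $T_1,T_2$ is $U^l$
times the indicator of the cylinder set spelled by the word, read from the
right. Let $a$ be a linear combination of words of length at most $m$, each
containing $T_2$. The words in $a^k$ have length at least $k$ and contain no
run of $2m$ letters $T_1$. So $\rk(a^k)$ is at most the probability that $k$
tosses of a coin contain no run of $2m$ heads. This tends to $0$, and
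$\mu_a(\{0\})=\mu_{a^k}(\{0\})\ge1-\rk(a^k)$ gives $\mu_a=\delta_0$. In
particular, $\mu_{b[T_1,T_2]}=\delta_0$ for every $b\in\CA$. Also
$\mu_{T_2}=\delta_0$, and by symmetry $\mu_{T_1}=\delta_0$. But $T_1+T_2=U$ is
unitary, so even (Lin) fails.
\end{remark}

\end{document}
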